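\documentclass[journal]{IEEEtran}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{ex}[theorem]{Example}
\newcommand{\F}{\mathbb{F}}

\begin{document}

\title{A Short Proof of the Secrecy and Resiliency Capacities of Dynamic Distributed Storage Systems}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Pawar, El Rouayheb and Ramchandran bounded the amount of data that a distributed storage system under repair can protect from an eavesdropper, an omniscient adversary and a limited-knowledge adversary. They showed that all three bounds are attained in the bandwidth-limited regime. We give a short, self-contained proof of these results. The main saving is in the limited-knowledge case, where earlier proofs store a table of hashes and need a second code, or a trusted server, to protect it. We view the file as a polynomial and add one random point of its graph to each stored packet. These points need no protection, and the decoder for the omniscient adversary works unchanged. The argument holds under a weaker hypothesis than the original one, even if the adversary knows the file. The three upper bounds follow from one counting lemma.
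\end{abstract}

\section{Introduction}

A \emph{distributed storage system} (DSS) spreads a file over $n$ nodes so that any $k$ of them can deliver it, and rebuilds each failed node from $d$ others. Repair helps an intruder, since it carries both information and errors from node to node.

Pawar, El Rouayheb and Ramchandran \cite{PRR} studied three intruders. The first reads $\ell$ nodes. The second knows everything and corrupts $b$ nodes. The third reads $\ell$ nodes and corrupts $b$ of those. Their main result is that these intruders remove the first $\ell$, $2b$ and $b$ terms, respectively, from the capacity formula of Dimakis et al.\ \cite{DGWWR}. This is an upper bound in general. It is exact when $d=n-1$ and only the repair bandwidth is limited, provided in the third case that $\ell$ is small enough.

The hardest part is achievability in the third case. The proof in \cite[Appendix C]{PRR} stores the inner products of all pairs of coded packets, and the decoder searches for a large set of packets consistent with this table. The table must be kept both secret and correct. Each of its bits is therefore stored with a second randomized code, which has its own decoder, secrecy proof and error analysis.

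We remove the table and the second code. The packets sit on the edges of a complete graph and consist of values of a polynomial $f$. Each guess at the $b$ corrupt nodes gives at most one candidate for $f$, by interpolation. If $\ell+b<k$, then some downloaded packet touches neither the guessed nodes nor the nodes that were read. A random point $(r,f(r))$ in that packet exposes a false candidate. Apart from counting and conditioning, the whole paper uses only the fact that $D$ values determine a polynomial of degree less than $D$.

Section~\ref{sec:related} credits earlier work, Section~\ref{sec:model} fixes the model, and Section~\ref{sec:results} states the theorems. Sections~\ref{sec:eve}--\ref{sec:charlie} give the three codes, and Section~\ref{sec:conclusion} concludes. The upper bounds are proved in the Appendix.

\section{Related Work}\label{sec:related}

Placing packets on the edges of a complete graph is due to Rashmi et al.\ \cite{RSKR}, and using this placement for security is due to \cite{PRR}. Our codes for the first two intruders are those of \cite{PRR}, written with polynomials; the first is ramp secret sharing \cite{Shamir,MS}. For these two codes we only shorten the exposition. The upper bounds use the cuts of \cite{DGWWR,PRR}, and a Singleton-type argument as in \cite{KTT,PRR}, in the randomized form known as symmetrization (see \cite{ZKBJS2}).

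Later work extended achievability to $d<n-1$ through product-matrix codes. This was done for eavesdroppers in \cite{SRK} and for omniscient adversaries in \cite{RSRK}. Bitar and El Rouayheb \cite{BR} did it for limited-knowledge adversaries with $\ell=b$. They keep the inner-product table of \cite{PRR} and place it on a trusted server, which they propose to emulate by the method of \cite{PRR}. The same hashes appear in \cite{BJ}.

Two known ideas lie behind Section~\ref{sec:charlie}. The first is to select the true message from a short list by a random hash, such as a polynomial evaluation \cite{Guruswami,Langberg}; list decoding is combined with authentication for message transmission in \cite{STW}. The second is to give each link its own key. This is the basis of the pairwise hashing used for parallel links by Zhang et al.\ \cite{ZKBJS1,ZKBJS2}, following Jaggi, and our condition $\ell+b<k$ has a counterpart in that setting.

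Pairwise hashing is the closest scheme to ours that we know, and it too needs no protected table. There each link carries a hash of every share, and the decoder cross-checks the links in pairs. Here each packet carries one more point of the same polynomial, so there is no separate hash function and no cross-checking stage. None of the cited results is used in our proofs.

\section{Model}\label{sec:model}

\subsection{Distributed Storage System}

We use the model of \cite{PRR}. A system $\mathcal D(n,k,d)$ has $k\le d\le n-1$. The file $S$ is uniform over $N$ values. The source, which may use private randomness, places contents $C_1,\dots,C_n$ on nodes $v_1,\dots,v_n$ and then leaves.

Failures occur one by one. A replacement node inherits the \emph{position} in $\{1,\dots,n\}$ of the failed node. Each of $d$ active helpers sends it a function of the helper's content, and it computes its own content from these messages. A \emph{data collector} estimates $S$ from the contents of $k$ active nodes. The repair and decoding rules are public and may depend on the history of failures.\footnote{Rules drawn at random, as in random network coding, are covered by conditioning on the draw throughout the Appendix.} They must work for every sequence of failures, every choice of helpers and every collector.

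One unit of data is $\log_2Q$ bits, where the designer chooses $Q\ge2$. A node's content takes at most $Q^\alpha$ values and a repair message at most $Q^\beta$ values. The repair bandwidth is $\gamma=d\beta$, and the rate of the code is $\log_QN$.

\subsection{Intruder Model}

An intruder may pick original or replacement nodes, at any time. \emph{Observing} a node reveals its content and its downloads. \emph{Controlling} a node allows the intruder to change what it stores and sends.

\paragraph{Passive eavesdropper} Eve observes up to $\ell$ nodes.

\paragraph{Active omniscient adversary} Calvin knows the file and all contents, and controls up to $b$ nodes.

\paragraph{Active limited-knowledge adversary} Charlie observes up to $\ell<k$ nodes and controls up to $b\le\ell$ of them.

The \emph{secrecy capacity} $C_s(\alpha,\gamma)$ is the supremum of the rates at which collectors recover $S$ exactly and Eve's view is independent of $S$. The \emph{resiliency capacity} $C_r(\alpha,\gamma)$ is the supremum of the $\rho$ such that, for every $\epsilon>0$, some code of rate at least $\rho$ has error probability at most $\epsilon$ for each collector and each attack. The \emph{bandwidth-limited} capacities $C_s^{BL}(\Gamma)$ and $C_r^{BL}(\Gamma)$ are the suprema of these over all $\alpha$ and all $\gamma\le\Gamma$.

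\subsection{Complete Graph Representation}\label{sec:graph}

Our three codes have $d=n-1$ and share the following layout \cite{RSKR}. Regard the positions as the vertices of a complete graph. Each edge carries a \emph{packet} in $\F_q^\lambda$, and a copy is stored at each of its ends. A replacement node copies each of its packets from the other end of the edge.

We set $Q=q^{\lambda/\beta}$ with $q$ large, so that a packet is $\beta$ units and $\alpha=\gamma=(n-1)\beta$. A file of $D$ field elements then has rate $D\beta/\lambda$. For integer $\beta$ one may take $\lambda$ to be a multiple of $\beta$, and a unit is then a finite-field symbol.

For a set $T$ of positions, let $E(T)$ be the set of edges with at least one end in $T$. If $|T|=t$, then $|E(T)|$ equals
\[
m_t:=\sum_{i=1}^t(n-i).
\]
Since $k<n$, we have $m_0<m_1<\dots<m_k$. A collector contacting a set $K$ of $k$ positions receives a packet for each edge of $E(K)$. If it receives two copies, it keeps the one from the lower position. By subtraction,
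\begin{equation}\label{eq:count}
|E(K)\setminus E(T)|\ge m_k-m_t\quad\text{if } |T|\le t\le k.
\end{equation}

Let $L$ and $B$ be the sets of positions of the nodes observed and controlled so far. Thus $|L|\le\ell$ and $|B|\le b$.

\begin{lemma}\label{lem:confine}
After any number of repairs, no packet outside $E(L)$ has passed through an observed node, and no copy of a packet outside $E(B)$ has been altered.
\end{lemma}

\begin{IEEEproof}
The packet of an edge is handled only by nodes at the two ends of that edge, and an honest node only copies packets.
\end{IEEEproof}

Finally, fix an integer $u\ge1$, take $q\ge u\binom n2$, and assign to the edges pairwise disjoint public sets $A_e\subset\F_q$ of size $u$. We write $f|_{A_e}$ for the list of values of a polynomial $f$ on $A_e$.

\section{Results}\label{sec:results}

For $t\ge0$ put
\[
R_t:=\sum_{i=t+1}^k\min\{(d-i+1)\beta,\alpha\},
\]
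which is zero if $t\ge k$.

\begin{theorem}[Upper Bounds]\label{thm:upper}
For every system $\mathcal D(n,k,d)$ and all $\alpha$ and $\gamma=d\beta$:
\begin{enumerate}
\item[(a)] $C_s(\alpha,\gamma)\le R_\ell$ against Eve;
\item[(b)] $C_r(\alpha,\gamma)\le R_{2b}$ against Calvin;
\item[(c)] $C_r(\alpha,\gamma)\le R_b$ against Charlie.
\end{enumerate}
\end{theorem}

\begin{theorem}[Bandwidth-Limited Regime]\label{thm:cap}
Let $d=n-1$ and $\beta=\Gamma/(n-1)$. For each intruder, under the condition in Table~\ref{tab:results} and with the value of $t$ given there, the bandwidth-limited capacity is
\[
\sum_{i=t+1}^k(n-i)\beta=(m_k-m_t)\beta .
\]
Storage $\alpha=\Gamma$ suffices. In case (b) the collector never errs. In case (c) the error probability tends to zero for every file, even if Charlie knows the file.
\end{theorem}

\begin{table}[h]
\centering
\caption{The three cases of Theorem~\ref{thm:cap}}\label{tab:results}
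\begin{tabular}{|c|l|c|c|}
\hline
Case & Intruder & Condition & $t$\\
\hline
(a) & Passive eavesdropper & $\ell<k$ & $\ell$\\
(b) & Omniscient adversary & $2b<k$ & $2b$\\
(c) & Limited-knowledge adversary & $\ell+b<k$ & $b$\\
\hline
\end{tabular}
\end{table}

These two statements contain all six theorems of \cite{PRR}. The only hypothesis that differs is in Theorem~\ref{thm:cap}(c), where \cite{PRR} assumes
\begin{equation}\label{eq:old}
\sum_{i=1}^{\ell}(n-i)<\sum_{i=b+1}^k(n-i).
\end{equation}
The left side is $m_\ell$ and the right side is at most $m_{k-b}$, so \eqref{eq:old} implies $\ell+b<k$. The converse fails, for instance when $(n,k,\ell,b)=(5,4,2,1)$.

Theorem~\ref{thm:upper} gives the upper bounds in Theorem~\ref{thm:cap}. The next three sections construct matching codes.

\section{Passive Eavesdropper}\label{sec:eve}

Let the file be a polynomial $s$ over $\F_q$ of degree less than $u(m_k-m_\ell)$. The source draws a uniform polynomial $p$ of degree less than $um_\ell$, sets
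\[
f(z)=p(z)+z^{um_\ell}s(z),
\]
and puts $f|_{A_e}$ on edge $e$.

A collector obtains $um_k$ values of $f$, so it recovers $f$ and hence $s$. By Lemma~\ref{lem:confine}, Eve sees $f$ at no more than $um_\ell$ points. By interpolation, the values of $p$ at any $um_\ell$ distinct points are independent and uniform. So, whatever $s$ is, each new value that Eve sees is uniform given the earlier ones. The rate is $(m_k-m_\ell)\beta$, which proves Theorem~\ref{thm:cap}(a). \hfill$\Box$

\section{Active Omniscient Adversary}\label{sec:calvin}

\subsubsection*{Code Construction}
Let the file be a polynomial $f$ of degree less than $D=u(m_k-m_{2b})$, and put $f|_{A_e}$ on edge $e$. The rate is $(m_k-m_{2b})\beta$.

\subsubsection*{Decoding Logic}
Each received packet specifies some points that are claimed to lie on the graph of $f$. The collector applies the following rule.
\begin{quote}
Find a set $T$ of $b$ positions and a polynomial $g$ of degree less than $D$ whose graph contains all the points received on $E(K)\setminus E(T)$. Output $g$.
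\end{quote}
Call such a pair $(T,g)$ \emph{acceptable}. One always exists, since by Lemma~\ref{lem:confine} we may take $T\supseteq B$ and $g=f$.

\subsubsection*{Proof of Correctness}
If $(T,g)$ is acceptable, then $g$ and $f$ agree on $A_e$ for every $e\in E(K)\setminus E(T\cup B)$. By \eqref{eq:count} they agree at $D$ or more points, so $g=f$. This proves Theorem~\ref{thm:cap}(b). \hfill$\Box$

\section{Active Limited-Knowledge Adversary}\label{sec:charlie}

We now raise the degree of $f$, add one random point to each packet, and keep the decoding rule.

\begin{ex}
Take $\mathcal D(5,3,4)$ with $\ell=b=1$ and $\deg f<5u$. Charlie holds position $1$, and $K=\{1,2,3\}$. The guess $T=\{1\}$ leaves the edges $23,24,25,34,35$, and interpolation returns $f$. The guess $T=\{2\}$ leaves $13,14,15,34,35$, and Charlie can make interpolation return some $g\ne f$. But he has never seen edge $34$. If that edge also carries a random point of the graph of $f$, then $g$ passes through it with probability less than $5u/q$.
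\end{ex}

\subsubsection*{Code Construction}
Let the file be a polynomial $f$ of degree less than $D=u(m_k-m_b)$. The source draws independent uniform elements $r_e\in\F_q$ and puts on edge $e$ the packet
\[
\bigl(f|_{A_e},\ r_e,\ f(r_e)\bigr)\in\F_q^{u+2}.
\]

\subsubsection*{Decoding Logic}
Each packet now specifies $u+1$ points, and the collector applies the rule of Section~\ref{sec:calvin}. As before, an acceptable pair exists.

\subsubsection*{Error Analysis}
For each set $T$ of $b$ positions, the sets $A_e$ with $e\in E(K)\setminus E(T)$ contain at least $D$ elements in total, by \eqref{eq:count}. So at most one polynomial of degree less than $D$ takes the values received on these sets. Call it $g_T$ if it exists. The collector can err only if some pair $(T,g_T)$ with $g_T\ne f$ is acceptable.

Fix $f$, the failure sequence, $K$ and Charlie's private coins, and condition on everything Charlie has seen. This fixes $L$ and everything he has written. It therefore fixes all values received on the sets $A_e$, and so it fixes every $g_T$. The $r_e$ with $e\notin E(L)$ are still uniform: by Lemma~\ref{lem:confine}, changing them changes nothing that Charlie sees, and hence nothing that he does. This holds even if he picks his nodes adaptively.

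Consider a set $T$ with $g_T\ne f$. Since $|T\cup L|\le b+\ell<k$, inequality \eqref{eq:count} provides an edge
\[
e\in E(K)\setminus E(T\cup L).
\]
Its packet arrives intact because $B\subseteq L$. Hence $(T,g_T)$ is acceptable only if $g_T(r_e)=f(r_e)$. The polynomial $g_T-f$ has fewer than $D$ roots and $r_e$ is uniform, so this has probability less than $D/q$. Summing over $T$ gives
\begin{equation}\label{eq:error}
\Pr(\text{error})\le\binom nb\frac Dq ,
\end{equation}
for every file and any number of repairs.

\subsubsection*{Rate Analysis}
The rate is $\frac{u}{u+2}(m_k-m_b)\beta$. Taking $u$ large, and then $q$ large in \eqref{eq:error}, proves Theorem~\ref{thm:cap}(c). \hfill$\Box$

\begin{remark}[Costs]
With $\theta=\binom n2$ packets, the overhead before duplication is $2\theta$ field elements, against $\theta^3\log q$ in \cite{PRR}. On the other hand, our $q$ must be large compared with $u$. As in \cite{PRR}, the decoder tries $\binom nb$ sets. Once it has $f$, it knows which of the values on the sets $A_e$ were altered, which is the input to the expurgation procedure proposed there.
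\end{remark}

\section{Conclusion}\label{sec:conclusion}

All three capacities of \cite{PRR} are reached by storing points of one polynomial on the edges of a complete graph, and a single decoding rule handles both active adversaries. The codes rely on repair by copying, so they do not cover the extensions to $d<n-1$ in \cite{SRK,RSRK,BR}. We also do not determine the limited-knowledge capacity when $2b<k\le\ell+b$, a range outside the capacity theorem of \cite{PRR}.

\appendix[Proof of Theorem~\ref{thm:upper}]

\subsection{A Common Bottleneck}

\begin{lemma}\label{lem:cut}
Fix a code and $0\le t\le k$. There are a sequence of repairs, a collector, a function $\Phi$, and a function $W$ of $C_{t+1},\dots,C_n$ taking at most $Q^{R_t}$ values, with the following property. If $v_1,\dots,v_t$ start with arbitrary contents $c=(c_1,\dots,c_t)$ and all nodes then follow the rules, the collector outputs $\Phi(c,W)$.
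\end{lemma}

\begin{IEEEproof}
Build $W$ by treating $i=t+1,\dots,k$ in turn. If $\alpha\le(d-i+1)\beta$, leave $v_i$ in service and append $C_i$ to $W$. Otherwise let $v_i$ fail, and repair it from positions $\{1,\dots,d+1\}\setminus\{i\}$. Append to $W$ the $d-i+1$ messages from positions $i+1,\dots,d+1$, which still hold their original nodes. The other messages come from positions below $i$.

In both cases, step $i$ adds at most $\min\{(d-i+1)\beta,\alpha\}$ units to $W$. The resulting content of position $i$ is determined by $W$ and the contents of the positions below $i$. By induction, $(c,W)$ determines the final contents of positions $1,\dots,k$. Let the collector contact these.
\end{IEEEproof}

A guess of $S$ made from $W$ and independent coins has at most $Q^{R_t}$ possible values once the coins are fixed. As $S$ is uniform,
\begin{equation}\label{eq:guess}
\Pr(\text{the guess equals }S)\le Q^{R_t}/N .
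\end{equation}
Each of the three bounds comes from exhibiting a good guess.

\subsection{The Three Intruders}

\emph{Eve.} Take $t=\min\{\ell,k\}$. By secrecy, $S$ remains uniform when we condition on $(C_1,\dots,C_t)=c$. The guess $\Phi(c,W)$ is then always right, so $N\le Q^{R_\ell}$.

\emph{Calvin.} Take $t=\min\{2b,k\}$ and split $(C_1,\dots,C_t)$ into two parts $X,Y$ of at most $b$ nodes each. Calvin knows $W$. He draws a fresh sample $(S',X',Y')$ from the conditional law of $(S,X,Y)$ given $W$. He can replace $X$ by $X'$, or $Y$ by $Y'$. So for a code with error probability at most $\epsilon$, each of the events
\[
\Phi(X',Y,W)=S,\qquad \Phi(X,Y',W)=S
\]
has probability at least $1-\epsilon$. Exchanging the primed and unprimed variables preserves their joint law with $W$, and turns the second event into $\Phi(X',Y,W)=S'$. Hence $\Pr(S'=S)\ge1-2\epsilon$. But $S'$ is a guess made from $W$, so \eqref{eq:guess} gives $(1-2\epsilon)N\le Q^{R_{2b}}$.

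\emph{Charlie.} Take $t=b$. Charlie overwrites $v_1,\dots,v_b$ with fixed contents $c$. The guess $\Phi(c,W)$ is right with probability at least $1-\epsilon$, so $(1-\epsilon)N\le Q^{R_b}$.

Taking logarithms to base $Q\ge2$ and letting $\epsilon\to0$ proves Theorem~\ref{thm:upper}. \hfill$\Box$

\begin{remark}
If $2b\ge k$, then $W$ is empty in Calvin's attack. Charlie can then carry out the same attack, and the capacity against him is zero. So the condition $\ell+b<k$ cannot be weakened when $\ell=b$.
\end{remark}

\end{document}
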